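# Boundedness via Mirror Symmetry for Calabi-Yau Threefolds of Picard Number One

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Gross and Wilson end [10] with a conjectural construction, based on [23], which is meant to produce the mirror of a Calabi-Yau threefold whenever there is one. It is then natural to ask how many mirror pairs there are. This is a part of Yau's question whether Calabi-Yau threefolds fall into finitely many families.

Finiteness is known for threefolds with a fibration [7, 5], and the Hodge numbers have recently been bounded in general [27]. Other results start from the cubic form on $H^2$; see [26] and [2]. When the Picard number is one there are no fibrations or contractions, and the whole problem is to bound the degree $H^3$ of the ample generator. We know of no earlier bound for it. For K3 surfaces there is none. The corresponding question on the mirror side is Question 2 of [21].

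In this paper we bound $H^3$ for threefolds which have a mirror, under one hypothesis on the singular members of the mirror family. A Calabi-Yau threefold is smooth and projective, with trivial canonical bundle and $H^1(\mathcal O)=0$. We need only the classical terms of mirror symmetry, and no enumerative information.

**Definition.** *Let $X$ be a Calabi-Yau threefold of Picard number one, with ample generator $H$ modulo torsion. A mirror family for $X$ is a smooth projective family $\mathcal Y\to M_0$ of Calabi-Yau threefolds with $h^{2,1}=1$, over a connected smooth algebraic curve and with nowhere vanishing Kodaira-Spencer map, together with a puncture $P$ of maximally unipotent monodromy $\pm e^N$, such that:*

1. *the kernel of $N^2$ on $H_3(Y,\mathbf Z)/\mathrm{torsion}$ has a basis $e_0,e_1$ with $Ne_1=e_0$;*
2. *if $\tau=x+iy=\int_{e_1}\Omega\big/\int_{e_0}\Omega$ is the canonical coordinate, then as $y\to\infty$*
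$$\frac{\left|\int_Y\Omega\wedge\bar\Omega\right|}{\left|\int_{e_0}\Omega\right|^2}=\frac43H^3y^3-\frac{\zeta(3)}{4\pi^3}e(X)+o(1).$$

Condition (1) is the integrality condition in the definition of a large complex structure limit [15]. Condition (2) was found for the quintic in [3], and is part of the usual formulation of mirror symmetry [11].

Let $p$ be a puncture of $M_0$ at finite Weil-Petersson distance. After a base change and a birational modification, the family can be filled in at $p$ by a threefold with canonical singularities [24].

**Definition.** *The family is tame if for each such $p$ there are a disc $\Delta$ with coordinate $u$, a map $u\mapsto u^k$ onto a coordinate disc about $p$, and a flat projective family over $\Delta$ with the following properties. Over $\Delta^*$ it is locally isomorphic to the pull-back of $\mathcal Y$. Its central fibre $Y_0$ has canonical singularities and trivial dualizing sheaf. Its Kodaira-Spencer class in $\mathrm{Ext}^1(\Omega^1_{Y_0},\mathcal O_{Y_0})$ is non-zero.*

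One should take $M_0$ to be open in the normalized coarse moduli curve. Tameness at $p$ then holds whenever the corresponding branch of the Kuranishi space of $Y_0$ is smooth. It is therefore automatic if $Y_0$ is smooth, or has terminal or isolated complete intersection singularities [16, 8]. This includes the usual orbifold and conifold points.

**Theorem 0.1.** *There is an absolute constant $C$ with the following property. Let $X$ be a Calabi-Yau threefold with $h^{1,1}=1$ and $h^{2,1}\ge2$ which has a tame mirror family. Then*
$$H^3\,|e(X)|^5\le C.$$
*In particular these threefolds form finitely many deformation families.*

This falls short of Yau's conjecture in Picard number one. We assume that the mirror exists and is tame, and we say nothing when $h^{2,1}\le1$.

The proof follows the lattice $\Lambda=\mathbf Ze_0+\mathbf Ze_1$ from $P$ into the interior of moduli. In the picture of [10], $\Lambda$ is the lower half of the Leray filtration of the 3-torus fibration. If $H^3$ is large, $\Lambda$ has small Hodge norm over a large region, and we show that this region is a punctured disc free of singular points of the periods. On it, the quantity in (2) divided by $y$ is an eigenfunction of the hyperbolic Laplacian. Comparison with an Eisenstein series forces the constant term in (2) to be small, which is impossible since $e(X)$ is a negative integer.

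In §1 we show that tameness keeps the Weil-Petersson curvature bounded below across singular fibres. This is a geometric form of the unitarity bound used by physicists to classify rank one Coulomb branches [1]. In §2 we compute on the region where $\Lambda$ is short, and in §3 we prove a removable singularity theorem for that region. The theorem is proved in §4.

## §1. The Weil-Petersson Metric at Singular Fibres

Consider a polarized variation of Hodge structure with Hodge numbers $(1,1,1,1)$ over $M_0$, on a lattice $L$ with an integral skew form $\langle\ ,\ \rangle$. Signs will play no role, and we allow the local system to be defined only up to sign. Let $\Omega$ be a local holomorphic generator of $F^3$, and write $\|\cdot\|$ for the Hodge norm. We normalize the Weil-Petersson metric as
$$g=-\Delta_0\log\|\Omega\|^2\,|d\zeta|^2,$$
where $\Delta_0$ is the Euclidean Laplacian of a coordinate $\zeta$. We assume that $g$ is nowhere zero on $M_0$. The symbols $\nabla,\Delta,ds,dA$ refer to $g$, and $\nabla_0$ is the Euclidean gradient.

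We recall some special geometry [22, 14]. At a given point, choose $\zeta$ normal for $g$ and choose $\Omega$ so that $\|\Omega\|^2=1-|\zeta|^2+O(|\zeta|^3)$. At that point $g=4|d\zeta|^2$, the derivative $\Omega'$ is a unit vector in $H^{2,1}$, and
$$\Omega''=\gamma\,\overline{\Omega'},\qquad K=-1+\tfrac12|\gamma|^2,\tag{1.1}$$
where $\gamma$ is the Yukawa coupling and $K$ the Gauss curvature. Put $\kappa=\sqrt{2+K}\ge1$. Then $\kappa^2g$ is the Hodge metric, whose curvature is at most a negative absolute constant [6].

Call the variation *tame* if at each puncture at finite distance there are a branched coordinate $u$ as in §0, and a generator $\Omega$ over $\Delta^*$ which is single-valued up to sign, such that near $u=0$
$$\log\|\Omega\|\ \text{ is bounded},\qquad g\ge\big|\log|u|\big|^{-n}|du|^2\ \text{ for some }n.\tag{1.2}$$

**Proposition 1.1.** *The variation on $H_3(Y,\mathbf Z)/\mathrm{torsion}$ of a tame mirror family is tame.*

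Proof: An automorphism of the general fibre acts on $L$ with finite order and commutes with the regular nilpotent $N$, so it acts by $\pm1$. We may therefore work with the family $\pi:\mathcal Y\to\Delta$ in the definition of tameness. Let $\Omega$ generate $\omega_{\mathcal Y/\Delta}$. Since $Y_0$ has canonical singularities, $\log\|\Omega\|$ is bounded [25].

The variety $Y_0$ is not uniruled, and $H^1(Y_0,\mathcal O)=0$ because its singularities are Du Bois. Hence it has no vector fields, and Serre duality gives $H^3(Y_0,\Omega^1_{Y_0})=0$. Here $\Omega^1$ denotes Kähler differentials. By base change in the top degree, $R^3\pi_*\Omega^1_{\mathcal Y/\Delta}=0$ near $0$. The same then holds for the quotient $u\,\Omega^1_{\mathcal Y/\Delta}$ of this sheaf. So
$$(R^2\pi_*\Omega^1_{\mathcal Y/\Delta})_0\longrightarrow H^2(Y_0,\Omega^1_{Y_0})$$
is surjective.

By Serre duality, the Kodaira-Spencer class is a non-zero functional on the target. It is the connecting map of
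$$0\to\mathcal O_{\mathcal Y}\,du\to\Omega^1_{\mathcal Y}\to\Omega^1_{\mathcal Y/\Delta}\to0$$
restricted to $Y_0$. Thus there is a section $\xi$ of $R^2\pi_*\Omega^1_{\mathcal Y/\Delta}$ whose image in $R^3\pi_*\mathcal O\cong\mathcal O_\Delta$ is a unit, the isomorphism being given by $\Omega$. For $u\ne0$ this unit is $\pm\langle\partial_u\Omega,\xi\rangle$.

Pulled back to a semistable reduction, $\xi$ is a section of $\mathrm{Gr}^1_F$ of the canonical extension [20]. Hence $\|\xi\|$ is at most a power of $|\log|u||$, by [19]. The $(2,1)$-part of $\partial_u\Omega$ thus has norm at least a negative power of $|\log|u||$, which gives (1.2). •

From now on we consider a tame variation with at least one puncture at infinite distance. Let $M$ be the union of $M_0$ and the punctures at finite distance. It is a complete non-compact surface. A point of $M$ is *regular* if the variation extends over it, up to sign, with $g$ non-degenerate. Writing $g=e^{2\varphi}|d\zeta|^2$, let $\nu=-\Delta_0\varphi$ be the curvature measure.

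**Lemma 1.2.** *We have $\nu\ge-dA$ on all of $M$.*

Proof: At regular points this is (1.1). In a coordinate $u$ as in (1.2), the function $\varphi+\log\|\Omega\|^2$ is superharmonic on $\Delta^*$, and is bounded below by a multiple of $-\log|\log|u||$. It therefore extends superharmonically. The bounded superharmonic function $\log\|\Omega\|^2$ extends with no mass at $0$. This proves the inequality on $\Delta$. Passing to the coordinate $u^k$ only adds a non-negative point mass. •

By the asymptotics of [19], $\varphi$ has a limit in $(-\infty,\infty]$ at each of the finitely many non-regular points. Truncating and mollifying $\varphi$ there approximates $g$ by smooth complete conformal metrics of curvature at least $-2$. So $M$ is an Alexandrov surface, and comparison geometry applies to it.

Put $\mu=\nu+2\,dA$. Then $\mu\ge|\nu|$, and $\mu=\kappa^2dA$ at regular points. We shall use three standard facts, with an absolute constant $C$.

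* **(a)** $\mathrm{Area}\,B(z,s)\le Cs^2$ for $s\le3$ (Bishop).
* **(b)** $\mu(B(z,3))\le C$. This is the two-dimensional case of the bound [18] for the integral of scalar curvature over a ball, given a lower bound for sectional curvature.
* **(c)** If $s\le1$ and $B(z,s)$ consists of regular points, then any conformal pseudo-metric on this ball of curvature at most $-1$ is at most $Cs^{-2}g$ at $z$. This is the local form of Yau's Schwarz lemma [28].

We write $D_s=\{|\zeta|<s\}$.

**Lemma 1.3.** *For each $v>0$ there is a constant $C_v$ with the following property. If $s\le1$ and $\mathrm{Area}\,B(w,2s)\ge vs^2$, then there is a holomorphic embedding $D_1\to B(w,s)$, taking $0$ to $w$, in which $\varphi\ge\log s-C_v$.*

Proof: Rescale so that $s=1$. We use Gromov compactness and Perelman's stability theorem [13]. They show that for every $s_1>0$ there is $s_2=s_2(s_1,v)>0$ such that, for $x\in B(w,1)$, the ball $B(x,s_2)$ lies in an open topological disc contained in $B(x,s_1)$.

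In particular there is a disc between $B(w,s_0)$ and $B(w,1)$, with $s_0=s_0(v)$. Let $\iota$ be its Riemann map, with $\iota(0)=w$. By the gradient estimate for bounded harmonic functions [4], $|\nabla\iota^{-1}|\le C_v$ on $B(w,s_0/2)$.

By (a) and the length-area inequality, there is $t\in[t_0(v),1/2]$ such that $\iota(\partial D_t)$ has length less than $s_2(s_0/4,v)$. This curve bounds a disc of diameter less than $s_0/2$. As $M$ is non-compact, that disc is $\iota(D_t)$. So $\iota(D_{t_0})\subset B(w,s_0/2)$, and $\zeta\mapsto\iota(t_0\zeta)$ is the required embedding. •

## §2. The Thin Part of Moduli

Call a regular point *thin* if $L$ has a primitive sublattice $\Lambda$ of rank two with a basis of Hodge norm less than $1/2$. Since $|\langle v,w\rangle|\le\|v\|\,\|w\|$ and the form is integral, $\Lambda$ is Lagrangian and contains every lattice vector of norm less than $2$. So $\Lambda$ is unique, and it is locally constant on the open set of thin points.

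Choose a basis $v_0,v_1$ of $\Lambda$, and put $Z_i=\langle v_i,\Omega\rangle$. Let $T\subset M$ be the set of thin points where $\mathrm{Im}(\bar Z_0Z_1)\ne0$, and orient the basis so that this number is positive. On $T$ define
$$f=\frac{\mathrm{Im}(\bar Z_0Z_1)}{\|\Omega\|^2},\qquad W=\frac1f,\qquad\tau=x+iy=\frac{Z_1}{Z_0}.$$
The functions $f$ and $W$ are single-valued. The function $\tau$ takes values in the upper half plane and is defined up to $SL_2(\mathbf Z)$. The following functions on $T$ are therefore single-valued:
$$h=\max_{A\in SL_2(\mathbf Z)}\mathrm{Im}\,A\tau,\qquad\sigma=\frac{|d\tau|}{y\,ds},\qquad\alpha=|\nabla\log f|,\qquad\beta=\alpha^2fh.$$
Note that $h\ge\sqrt3/2$, and that $h$ is locally Lipschitz with $|\nabla\log h|\le\sigma$. Finally put
$$r(z)=\min\big(1,\mathrm{dist}(z,M\setminus T)\big).$$

**Proposition 2.1.** *On $T$ we have*
$$\Delta f=2f,\qquad\alpha^2=1+\sigma^2,\qquad\Delta W=2\sigma^2W,\qquad|\nabla^2f|\le C\kappa|\nabla f|.$$
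*Moreover $\Lambda$ has a basis of Hodge norm at most $\sqrt{14\beta}$.*

Proof: Normalize as in (1.1), so that $\Delta=\partial\bar\partial$ at the given point. For real vectors $v,w$, with $Z_v=\langle v,\Omega\rangle$, the Hodge-Riemann relations give
$$\langle v,w\rangle=\pm2\big(\mathrm{Im}(\bar Z_vZ_w)-\mathrm{Im}(\bar Z'_vZ'_w)\big),\qquad\|v\|^2=2\big(|Z_v|^2+|Z_v'|^2\big).$$
As $\Lambda$ is Lagrangian, $\Delta f=\mathrm{Im}(\bar Z_0'Z_1')+f=2f$.

Next, $f=y|Z_0|^2/\|\Omega\|^2$, so $\Delta\log f=1-\sigma^2$. On the other hand $\Delta\log f=2-\alpha^2$. This gives the second identity, and then $\Delta W=(2\alpha^2-2)W$ gives the third. By (1.1),
$$|\partial^2f|=\tfrac12|\gamma|\,|Z_0Z_1'-Z_1Z_0'|=|\gamma|f\sigma\le|\gamma|\,|\nabla f|.$$
Together with $\Delta f=2f\le2|\nabla f|$, this bounds the Hessian.

If $v\in\Lambda$ is primitive, take $v=v_0$. Then $|Z_v'/Z_v|=|\nabla\log(f/y)|\le2\alpha$, so $\|v\|^2\le10\alpha^2|Z_v|^2$. Now choose the basis so that $\tau$ lies in the standard fundamental domain. Then $|Z_0|^2=f/h$ and $|Z_0|^2\le|Z_1|^2=|\tau|^2f/h\le\frac43fh$. The last assertion follows. •

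In particular $f$ has no critical points. Applying (c) to the Hodge metric and to $\sigma^2g$, we obtain
$$\kappa,\ \alpha\le\frac Cr,\qquad|\nabla\log\alpha|,\ |\nabla\log\beta|\le\frac Cr.\tag{2.1}$$

**Lemma 2.2.** *Suppose that $z_j\in T$ converge to $w\in M$, that $\beta(z_j)\le1/100$, and that $f(z_j)\ge f_0>0$. Then $w\in T$.*

Proof: At $z_j$, each non-zero vector of $\Lambda$ has norm at least $\sqrt{f/h}\ge10f_0$, and every other lattice vector has norm at least $2$. If the local monodromy $R$ at $w$ had infinite order, some non-zero lattice vector would have norm tending to zero [19]. So $R$ has finite order, and the variation extends over $w$ on a finite cover. In the limiting Hodge structure there is a lattice $\Lambda$ with a basis of norm at most $\sqrt{0.14}<1/2$, and $f\ge f_0$. By uniqueness, $R$ preserves $\Lambda$. It remains to show that $w$ is regular.

Take $u$, $k$ and $\Omega$ as in (1.2). On a finite cover $\Omega$ has a non-zero limit $\Omega(0)$, and $R^k\Omega(0)=\pm\Omega(0)$. Since $f>0$, pairing with $\Omega(0)$ is injective on $\Lambda$. So $R^k=\pm1$ on $\Lambda$, and by duality also on $L/\Lambda$. As it has finite order, $R^k=\pm1$.

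The variation thus extends over the $u$-disc, up to sign. By (1.2), $g$ does not vanish at $u=0$. Proposition 2.1 now applies on this disc, and gives $df\ne0$ at $u=0$. But $f$ is invariant under $u\mapsto e^{2\pi i/k}u$. Hence $k=1$, and $w$ is regular. •

## §3. Removing Singularities

We now show that where $\beta$ is small and the surface is not collapsed, the first estimate for $\alpha$ in (2.1) can be reversed. So the boundary of $T$ can be close only where $f$ changes rapidly.

**Theorem 3.1.** *For each $v>0$ there is $\epsilon>0$ such that, if $z\in T$ satisfies $\beta(z)\le\epsilon$ and $\mathrm{Area}\,B(z,r(z))\ge v\,r(z)^2$, then $\alpha(z)\,r(z)\ge\epsilon$.*

The main step is the following.

**Lemma 3.2.** *There is an absolute constant $\eta_0>0$ with the following property. Let $E=\{|\zeta|\le1\}$ be a closed coordinate disc in $M$ with $\partial E\subset T$. Suppose that each of the numbers*
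$$\mu(E),\quad\int_E|\nabla_0\varphi|,\quad\oint_{\partial E}|\nabla_0\varphi|,\quad\oint_{\partial E}\kappa\,ds,\quad\max_{\partial E}\beta,\quad\max_{\partial E}\alpha e^\varphi$$
*is at most $\eta\le\eta_0$, the unmarked integrals being Euclidean. Then $E\subset T$.*

Proof: A subscript $1$ will denote the value at $\zeta=1$. On $E\cap T$ put
$$F=\frac{2\,\partial_\zeta f}{|\nabla_0f|_1},\qquad n=\max\big(|\log(f/f_1)|,\ |\log(h/h_1)|\big).$$
Then $\log|F|=\varphi+\log|\nabla f|+\text{constant}$. By the hypotheses and Proposition 2.1, the functions $\varphi-\varphi_1$, $\log|F|$ and $n$ are $O(\eta)$ on $\partial E$.

Let $t=\min_{\partial E}\varphi$, so that $e^t\le\eta$. By Lemma 1.2, $\Delta_0(t-\varphi)_+\ge-e^{2t}$. The maximum principle gives
$$\varphi\ge\varphi_1-1\quad\text{on }E.$$

Let $U=\{\zeta\in E\cap T:\ n<1,\ |F|<10\}$. On $U$ we have
$$\alpha e^\varphi=|F|\,(f_1/f)\,\alpha_1e^{\varphi_1}\le C\alpha_1e^{\varphi_1}\le C\eta.$$
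Hence $\alpha\le C\alpha_1$ and $\beta\le C\eta$ on $U$. By Lemma 2.2, the closure of $U$ is a compact subset of $T$. Using $\Delta f=2f$, we also have on $U$
$$|\nabla_0n|\le\alpha e^\varphi\le C\eta,\qquad|\bar\partial F|=|F|e^\varphi/\alpha\le C\eta.\tag{3.1}$$

*Claim: $\int_U(1-n)^2|\partial F|^2\le C\eta$.*

Let $\psi=(1-n)^2(100-|F|^2)$ on $U$, extended by zero. It is Lipschitz on $E$, and its support consists of regular points. Green's formula gives
$$\int_E\nabla_0\psi\cdot\nabla_0\varphi=\int_E\psi\,d\nu+\oint_{\partial E}\psi\,\frac{\partial\varphi}{\partial|\zeta|}=O(\eta).$$
On $U$,
$$\nabla_0\psi=-2(1-n)^2|F|\,\nabla_0|F|+O(\eta),\qquad\nabla_0\varphi=\frac{\nabla_0|F|}{|F|}-\nabla_0\log|\nabla f|.$$
The $O(\eta)$ term contributes at most $C\eta\int_E|\nabla_0\varphi|$. Also $\int_U\big|\nabla_0\log|\nabla f|\big|^2\le C\mu(E)$ by Proposition 2.1. The Cauchy-Schwarz inequality now gives
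$$\int_U(1-n)^2\big|\nabla_0|F|\big|^2\le C\eta.$$
Since $|\partial F|\le\big|\nabla_0|F|\big|+|\bar\partial F|$, the claim follows.

Let $S$ be the Cauchy transform of the function equal to $\bar\partial F$ on $U$ and to zero elsewhere. By (3.1), $|S|\le C\eta$ and $\int_{\mathbf C}|\partial S|^2=\int_{\mathbf C}|\bar\partial S|^2\le C\eta^2$. The function $F-S$ is holomorphic on $U\setminus\partial E$. So
$$\Gamma=\big\{\big(\sqrt\eta\,\zeta,\ F-S\big):\ \zeta\in U\setminus\partial E,\ n<\tfrac12\big\}\subset\mathbf C^2$$
is a smooth complex curve, and by the claim it has area at most $C\eta$. Along a path of length at most $1$ in $\Gamma$, the function $n$ changes by at most $C\sqrt\eta$, and $|F|$ by at most $1+C\eta$.

Suppose that $\max(|F|/5,\,4n)=1$ at some point of $U$. On the intrinsic unit ball of $\Gamma$ about this point we have $|F|\le7$ and $n\le1/3$. We also have either $|F|\ge3$ throughout or $n\ge1/8$ throughout, which keeps the ball away from $\partial E$. So the ball is relatively compact in $\Gamma$. Such a ball in a minimal surface has area at least $\pi$. This is a contradiction for small $\eta$.

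The subset of $U$ where $\max(|F|/5,\,4n)<1$ is therefore open and closed in $E$. It contains $\partial E$, so it is all of $E$. •

*Proof of Theorem 3.1.* Here constants may depend on $v$. We shall choose first a small $\theta>0$, and then a much smaller $\epsilon$. Put $r=r(z)$ and suppose that $\alpha(z)r<\epsilon$. Then $r<\epsilon$, and there is a point $w\notin T$ at distance $r$ from $z$. Take the chart of Lemma 1.3 at $w$, with $s=r$. It does not contain $z$, and
$$\varphi\ge\log r-C,\qquad\mathrm{Area}(D_1)\le Cr^2,\qquad\mu(D_1)\le C.\tag{3.2}$$
By the pigeonhole principle there is $t\in[t_0,\theta^2]$, where $t_0>0$ depends only on $\theta$, such that
$$\mu\big(\{\theta t<|\zeta|<t/\theta\}\big)\le\theta.$$
By Cauchy-Schwarz, for at least three quarters of the radii $s\in[t,2t]$ the circle $\partial D_s$ consists of regular points and satisfies
$$\oint\kappa\,ds\le C\sqrt\theta,\qquad\mathrm{length}\le Cr.$$
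Call these circles good.

*Claim 1: a good circle lies in $T$, and $\beta\le\theta$ and $\alpha r\le\theta$ on it.*

A shortest path from $z$ to $w$ crosses the circle at a point $z'$. By (3.2), $z'$ is at distance at least $t_0r/C$ from $w$. Along the path, the distance to $M\setminus T$ equals the distance to $w$. Integrating (2.1), we find that $\beta(z')$ and $\alpha(z')r$ are at most $C(\theta)\epsilon$.

Now go round the circle from $z'$. As long as we remain in $T$, the function $|\nabla f|$ changes by a factor of at most $2$. Since $\alpha(z')r$ is small, it follows that $f$, $\alpha$ and $h$ change by bounded factors. By Lemma 2.2 we never leave $T$. This proves the claim, for $\epsilon$ small enough.

*Claim 2: $\mu(D_{t/\theta})\le C\sqrt\theta$.*

Along a good circle $\partial D_s$, the unit field $\nabla f/|\nabla f|$ has covariant derivative at most $C\kappa$. The holonomy angle $\nu(D_s)$ is therefore within $C\sqrt\theta$ of $2\pi j$ for some integer $j$. By Lemma 1.2 and (3.2), $j\ge0$.

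If $j\ge1$, then $\nu(D_{s'})\ge2\pi-C\sqrt\theta$ for $2t\le s'\le1/2$. The mean of $\varphi$ on $\partial D_{s'}$ is then at least $\log r-C+(1-C\sqrt\theta)\log(1/s')$. By Jensen's inequality,
$$\mathrm{Area}(D_1)\ge C^{-1}r^2\int_{2\theta^2}^{1/2}(s')^{-1+C\sqrt\theta}\,ds'.$$
The integral tends to infinity as $\theta\to0$, contradicting (3.2). So $j=0$, and the claim follows from the choice of $t$.

By (3.2), $\int_{D_1}|\varphi-\log r|\le C$. Thus on $D_{1/2}$ the function $\varphi$ is the logarithmic potential of $\nu|_{D_{3/4}}$, plus a harmonic function with bounded gradient. Splitting the measure at radius $t/\theta$, we get
$$\int_{D_{2t}}|\nabla_0\varphi|\le Ct\,\mu(D_{t/\theta})+Ct^2(\theta/t+1)\le C\sqrt\theta\,t.$$
So some good circle $\partial D_s$ also has $\oint|\nabla_0\varphi|\le C\sqrt\theta$. In the coordinate $\zeta/s$, the factor $e^\varphi$ on this circle is comparable to the length of the circle. Hence $\alpha e^\varphi\le C\theta$ there.

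Lemma 3.2 now applies with $\eta=C\sqrt\theta$. It gives $w\in T$, a contradiction. •

## §4. The Bound and a Conjecture

Say that a puncture $P$ is a *cusp of type $(d,c)$* if the monodromy there is maximally unipotent up to sign, condition (1) of §0 holds for $L$, and
$$\|\Omega\|^2/|\langle e_0,\Omega\rangle|^2=ay^3+c+o(1),\qquad a=\tfrac43d.$$

**Theorem 4.1.** *For each $C_0$ there is a constant $C$ with the following property. If a tame variation has a cusp of type $(d,c)$, with $d\ge1$ and $c\le C_0d$, then $c\le Cd^{-1/5}$.*

In the proof, constants depend only on $C_0$. By the nilpotent orbit theorem and the norm estimates [19], $e^{2\pi i\tau}$ is a coordinate at $P$, and a punctured neighbourhood of $P$ lies in $T$, with $\Lambda=\mathbf Ze_0+\mathbf Ze_1$. There $\alpha^2\to4/3$, and
$$W=ay^2+c/y+O(e^{-y}),\tag{4.1}$$
with the same error bound for derivatives.

Fix $h_0\ge1$, to be chosen at the end. No constant will depend on it. On $T$ define
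$$\rho=\frac W{h+h_0}.$$
We follow the flow lines of $\nabla f$, at unit speed. Along them
$$\frac{d\log f}{ds}=\alpha\ge1,\qquad\frac{d\log\rho}{ds}\le\sigma-\alpha<0.\tag{4.2}$$

Let $\Sigma$ be a level curve of $f$ encircling $P$. We take it so close to $P$ that $\alpha<2$ on and inside it, and so that $\min_\Sigma\rho$ exceeds the constant $B$ defined below. Say that a number $t<\min_\Sigma\rho$ is *reached* if every flow line from $\Sigma$ stays in $T$ until it meets $\{\rho=t\}$. Numbers close to $\min_\Sigma\rho$ are reached.

If $t$ is reached, let $G_t$ be the union of the punctured disc bounded by $\Sigma$ and the parts of these flow lines where $\rho>t$. By (4.2), $G_t$ is a punctured disc, with compact boundary contained in $\{\rho=t\}$. So it is a connected component of $\{\rho>t\}$. Its fundamental group is generated by a loop about $P$, and hence the function $y$ of (4.1) continues to a single-valued function on its closure.

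**Lemma 4.2.** *There is $\eta>0$ such that, if $t$ is reached and $z\in G_t$ has $\alpha(z)\ge2$, then the injectivity radius at $z$ is at least $\eta\,r(z)$.*

Proof: Put $r=r(z)$ and $\lambda=\sigma(z)^{-2}\le1/3$. By (2.1), $|K|\le Cr^{-2}$ on $B(z,r/2)$. Pull everything back by the exponential map to a ball of radius $r/C$. For suitable $C$, (2.1) shows that on this ball $\sigma^2\ge2$, and $\sigma$ is within a factor $2$ of $\sigma(z)$.

The holomorphic function $\tau$ is single-valued on this ball, and its hyperbolic derivative $\sigma$ is everywhere comparable to its value at the centre. So $\tau$ is injective on a ball smaller by a fixed factor. We may thus regard $W$ as a function on a hyperbolic disc $D$ about $\tau(z)$, of radius $R\le1$ comparable to $\sigma(z)r$.

Suppose that the lemma fails. Then there is a geodesic loop at $z$ of length at most $2\eta r$. Its monodromy is an element $A\ne1$ of $PSL_2(\mathbf Z)$ which moves $\tau(z)$ by at most $C\eta R$, and $W\circ A=W$. The displacement is too small for $A$ to be hyperbolic. If $A$ were elliptic, its fixed point would lie in $D$ and would be a critical point of $W$. So in a suitable basis $A\tau=\tau+k$ with $k\ge1$, and on $D$
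$$k/y\le C\eta R,\qquad h=y.\tag{4.3}$$

Put $p_1=y\,\partial_x\log W$ and $p_2=y\,\partial_y\log W$. By Proposition 2.1,
$$p_1^2+p_2^2=1+\sigma^{-2}\le\tfrac32,$$
and the hyperbolic Hessian of $W$ is $W$ times the metric plus a trace-free tensor $Q$. With hyperbolic gradients,
$$2Q(\mathrm{grad}\,W,\cdot)=d\big(|\mathrm{grad}\,W|^2-W^2\big)=d(W^2\sigma^{-2}).$$
So (2.1) gives $|Q|\le CW\lambda/R$, and therefore
$$y^2W_{xx}=W\big(1+p_2+O(\lambda/R)\big).\tag{4.4}$$

We work on the disc of radius $R/2$. Both $W_x$ and $W_{xx}$ vanish somewhere in each horizontal period. By (4.3) and (4.4), $|p_1|\le C\eta(R+\lambda)$. Hence $|p_2|\ge1/2$, and $p_2$ has constant sign. There are two cases.

* If $p_2<0$, then $y\,\partial_y\log\rho\le-1/2$, while $|y\,\partial_x\log\rho|=|p_1|\le C\eta$.
* If $p_2>0$, then (4.4) at a zero of $W_{xx}$ gives $R\le C\lambda$. So $|p_1|\le C\eta\lambda$, and $y\,\partial_y\log\rho\ge p_2-1\ge\lambda/15$.

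In either case, move vertically from $\tau(z)$ through a distance $R/4$ in the direction of increasing $\rho$, and then horizontally through one period. On this whole path $\rho\ge\rho(z)$. So the horizontal segment projects to a closed curve in $G_t$, with monodromy $A$. It follows that our $y$ is the one continued from $P$, and that the curve is homotopic to $k$ times the loop about $P$.

The functions $W$, $y^2$ and $1/y$ all satisfy $\Delta u=2\sigma^2u$. Hence the forms $u*dW-W*du$, for $u=y^2$ and $u=1/y$, are closed on $G_t$. We compute their periods near $P$ from (4.1), and compare with their integrals along our segment:
$$3c=\frac1k\int(2-p_2)\,yW\,dx,\qquad3a=\frac1k\int(1+p_2)\,y^{-2}W\,dx.$$
Since $|p_2|\le\sqrt{3/2}$, we get $c\ge ay^3/3$. By (4.3), this contradicts $c\le C_0d$ when $\eta$ is small. •

**Proposition 4.3.** *There is a constant $B\ge1$, depending only on $C_0$, which is reached.*

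Proof: By Lemma 4.2 and (2.1), the points considered in that lemma satisfy $\mathrm{Area}\,B(z,r(z))\ge v\,r(z)^2$ for a constant $v$. Let $\epsilon\le1/100$ be given by Theorem 3.1.

Let $t$ be reached. Consider an arc $z(s)$ of a flow line in $G_t$, of length at most $1$, on which $\alpha\ge2$ and $\beta\le\epsilon$. Along it $\alpha r\ge\epsilon$, by Theorem 3.1.

The Hodge metric has negative curvature, so its density in a holomorphic coordinate is subharmonic. The ball $B_s=B(z(s),\eta r/2)$ has bounded geometry at scale $r=r(z(s))$. The mean value inequality therefore gives $\kappa^2\le Cr^{-2}\mu(B_s)$ at $z(s)$. Thus
$$\int\frac{\kappa^2}\alpha\,ds\le C\int\mu(B_s)\,\alpha\,ds=C\int\mu(B_s)\,d\log f.$$
If a point $w$ lies in $B_s$, then $|\log f(w)-\log f(z(s))|\le C$ by (2.1). By Fubini's theorem and (b), the last integral is bounded by a constant.

By Proposition 2.1,
$$\frac{d\log\alpha}{ds}\le C\kappa-\alpha\le\frac{C\kappa^2}\alpha-\frac\alpha2.$$
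So along the arc, $\log\alpha$ increases by at most $C_1-\frac12\int\alpha\,ds$, for a constant $C_1$. Put
$$A_1=2C_1+2,\qquad A_2=A_1e^{C_1},\qquad B=4A_2^2/\epsilon.$$

Suppose that $t\ge B$ is reached. We claim that $\alpha\le A_2$ on $G_t$. Since $\beta\le\alpha^2/\rho$, we have $\beta\le\epsilon$ along a flow line as long as $\alpha\le2A_2$. Take an interval on which $A_1\le\alpha\le2A_2$, beginning with $\alpha=A_1$. Divide it into unit arcs and one shorter arc. Over each unit arc $\log\alpha$ decreases, and over the last it increases by at most $C_1$. So $\alpha\le A_2$ on the interval. As $\alpha<A_1$ on $\Sigma$, the claim follows.

Let $t_*$ be the infimum of the numbers reached, and suppose that $t_*\ge B$. Follow a flow line from $\Sigma$ for as long as it lies in $T$ with $\rho>t_*$. On it $f<1$, so by (4.2) it has finite length, and it has a limit in the complete surface $M$. On it also $\beta\le A_2^2/B\le1/100$, and $f$ is increasing. By Lemma 2.2 the limit lies in $T$. The line therefore continues in $T$ to a point where $\rho<t_*$.

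Since $\Sigma$ is compact, some $t<t_*$ is reached. This contradiction shows that $t_*<B$. •

*Proof of Theorem 4.1.* Consider the Eisenstein series with its leading term removed,
$$\mathcal E(\tau)=\sum_{m\ge1,\ (m,n)=1}\frac{y^2}{|m\tau+n|^4}=\frac{45\zeta(3)}{\pi^3y}+O(e^{-y})\qquad(y\to\infty).$$
It is invariant under $\tau\mapsto\tau+1$, and so defines a function on the closure of $G_B$, with $\Delta\mathcal E=2\sigma^2\mathcal E$. Take $h_0=2Bd^{1/5}$, and put
$$\Phi=ay^2+\frac by+d^{-1/5}\mathcal E,\qquad b=(2Bh_0)^{3/2}a^{-1/2}\le8B^3d^{-1/5}.$$

On the boundary of $G_B$ we have $W=B(h+h_0)$. We check that $W\le\Phi$ there.

* If $h\le h_0$, then $W\le2Bh_0\le\max(ay^2,\,b/y)$, by the choice of $b$.
* If $h>h_0$, then $W\le2Bh\le d^{-1/5}h^2$. Here $h^2$ is either $y^2$ or one of the terms of $\mathcal E$, and $d^{-1/5}\le a$.

The function $W-\Phi$ tends to zero at $P$. It is subharmonic where it is positive, since $\Delta(W-\Phi)=2\sigma^2(W-\Phi)$. Hence $W\le\Phi$ throughout $G_B$. Comparing the coefficients of $1/y$ at $P$, we obtain
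$$c\le\Big(8B^3+\frac{45\zeta(3)}{\pi^3}\Big)d^{-1/5}.\quad\bullet$$

*Proof of Theorem 0.1.* By Proposition 1.1, the mirror family gives a tame variation. It has a cusp of type $(d,c)$, with $d=H^3$ and $c=\zeta(3)|e(X)|/4\pi^3$, because $e(X)=2-2h^{2,1}(X)\le-2$.

The divisor $10H$ is very ample [17]. For a very ample divisor $A$ on a Calabi-Yau threefold, $-e(X)\le72A^3+160$ by [12]. So $c\le C_0d$ for an absolute constant $C_0$. Theorem 4.1 now gives $H^3|e(X)|^5\le C$.

Since $|e(X)|\ge2$, the degree of $X$ in the embedding by $10H$ is bounded. Smooth threefolds of bounded degree form finitely many families. •

The only property of the singular fibres used above is (1.2). We expect it to hold always, but have not proved this.

*Conjecture.* For any Calabi-Yau threefold with $h^{2,1}=1$ and a large complex structure limit, the variation of Hodge structure over its normalized coarse moduli curve is tame.

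This would remove the word "tame" from Theorem 0.1. By Proposition 1.1, a counterexample would need a threefold with canonical singularities whose Kuranishi space has a singular one-dimensional branch. Such Kuranishi spaces can be singular [9], so some argument is required.

*Remark 1.* Tameness cannot be dropped from Theorem 4.1. Start from the mirror quintic, with a symplectic basis $e_0,e_1,e_2,e_3$ adapted to the weight filtration. Replace $L$ by the lattice spanned by $e_0,\ e_1/m,\ me_2,\ e_3$, and pass to the finite cover of $M_0$ defined by the stabilizer of this lattice. This gives a cusp of type $(5m^3,c)$, with $c>0$ independent of $m$.

*Remark 2.* We have not computed the constant in Theorem 0.1. Examples suggest that the natural quantity to bound is $|e(X)|\,(H^3)^{1/3}$. For the quintic, the intersection of four quadrics, and the linear section of $G(2,7)$, the pairs $(H^3,e)$ are $(5,-200)$, $(16,-128)$ and $(42,-98)$. The quantity is then about $342$, $323$ and $341$ respectively.

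## References

1. Argyres, P., Lotito, M., Lü, Y., Martone, M.: Geometric constraints on the space of $N=2$ SCFTs I. JHEP **02** (2018), 001.
2. Boundedness of Calabi-Yau threefolds I, II. Preprints, arXiv:2612.42527 and arXiv:2612.44207.
3. Candelas, P., de la Ossa, X., Green, P., Parkes, L.: A pair of Calabi-Yau manifolds as an exactly soluble superconformal theory. Nucl. Phys. B **359**, 21-74 (1991).
4. Cheng, S.Y., Yau, S.-T.: Differential equations on Riemannian manifolds and their geometric applications. Comm. Pure Appl. Math. **28**, 333-354 (1975).
5. Engel, P., Filipazzi, S., Greer, F., Mauri, M., Svaldi, R.: Boundedness of some fibered $K$-trivial varieties. Preprint, arXiv:2507.00973.
6. Griffiths, P., Schmid, W.: Locally homogeneous complex manifolds. Acta Math. **123**, 253-302 (1969).
7. Gross, M.: A finiteness theorem for elliptic Calabi-Yau threefolds. Duke Math. J. **74**, 271-299 (1994).
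8. Gross, M.: Deforming Calabi-Yau threefolds. Math. Ann. **308**, 187-220 (1997).
9. Gross, M.: The deformation space of Calabi-Yau $n$-folds with canonical singularities can be obstructed. In: Mirror Symmetry II. AMS and International Press 1997.
10. Gross, M., Wilson, P.M.H.: Mirror symmetry via 3-tori for a class of Calabi-Yau threefolds. Math. Ann. **309**, 505-531 (1997).
11. Iritani, H.: An integral structure in quantum cohomology and mirror symmetry for toric orbifolds. Adv. Math. **222**, 1016-1079 (2009).
12. Kanazawa, A., Wilson, P.M.H.: Trilinear forms and Chern classes of Calabi-Yau threefolds. Osaka J. Math. **51** (2014).
13. Kapovitch, V.: Perelman's stability theorem. Surveys in Differential Geometry **11**, 103-136 (2007).
14. Lu, Z., Sun, X.: Weil-Petersson geometry on moduli space of polarized Calabi-Yau manifolds. J. Inst. Math. Jussieu **3**, 185-229 (2004).
15. Morrison, D.R.: Compactifications of moduli spaces inspired by mirror symmetry. Astérisque **218**, 243-271 (1993).
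16. Namikawa, Y.: On deformations of Calabi-Yau 3-folds with terminal singularities. Topology **33**, 429-446 (1994).
17. Oguiso, K., Peternell, T.: On polarized canonical Calabi-Yau threefolds. Math. Ann. **301**, 237-248 (1995).
18. Petrunin, A.: An upper bound for the curvature integral. St. Petersburg Math. J. **20**, 255-265 (2009).
19. Schmid, W.: Variation of Hodge structure: the singularities of the period mapping. Invent. Math. **22**, 211-319 (1973).
20. Steenbrink, J.: Limits of Hodge structures. Invent. Math. **31**, 229-257 (1976).
21. van Straten, D.: Calabi-Yau operators. arXiv:1704.00164.
22. Strominger, A.: Special geometry. Comm. Math. Phys. **133**, 163-180 (1990).
23. Strominger, A., Yau, S.-T., Zaslow, E.: Mirror symmetry is T-duality. Nucl. Phys. B **479**, 243-259 (1996).
24. Tosatti, V.: Families of Calabi-Yau manifolds and canonical singularities. Int. Math. Res. Not. **2015**, 10586-10594.
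25. Wang, C.-L.: On the incompleteness of the Weil-Petersson metric along degenerations of Calabi-Yau manifolds. Math. Res. Lett. **4**, 157-171 (1997).
26. Wilson, P.M.H.: Boundedness questions for Calabi-Yau threefolds. J. Alg. Geom. **30**, 631-684 (2021).
27. Xu, K.: Picard ranks and Hodge numbers of Calabi-Yau varieties. Preprint, arXiv:2611.30618.
28. Yau, S.-T.: A general Schwarz lemma for Kähler manifolds. Amer. J. Math. **100**, 197-203 (1978).
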